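\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\boxit}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

\title{List-Decodable Gaussian Mean Estimation\\ by Averaging Neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit {\em list-decodable Gaussian mean estimation}, in which an $\alpha$-fraction of a set of points in $\R^n$ is sampled from $N(\mu,I)$ and the rest is adversarial. Diakonikolas, Kane and Stewart showed that, for every $d\in\Z_+$, time $(nd/\alpha)^{O(d)}$ suffices to find $O(1/\alpha)$ vectors, one of which is within $\tilde O_d(\alpha^{-1/(2d)})$ of $\mu$. We give a short and elementary proof of this theorem, with fewer samples and with error $O(\sqrt d\,\alpha^{-1/(2d)})$.

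The algorithm filters the pairwise differences of the points, an idea due to Diakonikolas, Kane, Karmalkar, Pensia and Pittas, and so obtains a weighted graph on the data. Our main observation is that this graph needs no rounding: for a constant fraction of the good points, the average of their neighbors is already close to $\mu$. This follows from one application of the Cauchy--Schwarz inequality. We use no multifilters, no sum-of-squares or other convex programs, and no clique finding.
\end{abstract}

\section{Introduction}

\subsection{Background}

How well can the mean of a Gaussian be located when most of the data is corrupted? The problem below makes this precise.

\boxit{{\bf Problem: List-Decodable Gaussian Mean Estimation.}
The input is a number $\alpha$ and a set $T\subset\R^n$ in which at least $\alpha|T|$ points are independent samples from $N(\mu,I)$, with $\mu$ unknown. The task is to produce a short list of vectors that contains a good $\ell_2$-approximation to $\mu$.}

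A list is unavoidable, since the outliers may imitate about $1/\alpha$ other Gaussians. The list-decodable model goes back to~\cite{BBV08}. Charikar, Steinhardt and Valiant~\cite{CSV17} achieved error $\tilde O(\alpha^{-1/2})$ in polynomial time using second moments. Diakonikolas, Kane and Stewart used higher moments to prove the following.

\begin{theorem}[{\cite[Theorem 3.1]{DKS18}}]\label{thm:dks}
Let $0<\alpha<1/2$, $d\in\Z_+$ and $0<\tau\le1/2$. Suppose that $T\subset\R^n$ has size a sufficiently large constant times $d!^2n^{4d}\log(1/\tau)/\alpha^7$, and that at least a $2\alpha$-fraction of $T$ consists of independent samples from $N(\mu,I)$. Then in time $(nd\log(1/\tau)/\alpha)^{O(d)}$ one can compute $O(1/\alpha)$ vectors such that, with probability at least $1-\tau$, the distance from $\mu$ to the nearest of them is
\[
O\left(\alpha^{-1/(2d)}\sqrt d\,(d+\log(1/\alpha))\log^2(2+\log(1/\alpha))\right).
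\]
\end{theorem}

The original proof is long. It grows a tree of overlapping subsets of $T$, using nested ``multifilters'' for linear, quadratic, multilinear and harmonic polynomials. Later proofs are more economical, but they rely on the sum-of-squares (SoS) method together with a rounding scheme. This suggests the following question.

\begin{question}\label{q}
Can Theorem~\ref{thm:dks} be proved with one ordinary filter and no rounding scheme?
\end{question}

\subsection{Our Contributions}

We answer Question~\ref{q} affirmatively, and the resulting bounds are somewhat better.

\begin{theorem}[List-Decodable Gaussian Mean Estimation]\label{thm:intro}
Theorem~\ref{thm:dks} holds with a deterministic algorithm and error $O(\sqrt d\,\alpha^{-1/(2d)})$. Moreover, $O(d^2n^{4d}\log(1/\tau)/\alpha)$ points suffice.
\end{theorem}

Theorem~\ref{thm:main} is a sharper version with explicit constants. The algorithm has three steps: filter the pairs of points, move each point to the average of its remaining neighbors, and report the places where many points land. The analysis takes about two pages. The only results it quotes, beyond textbook inequalities, are the scalar and matrix Chernoff bounds.

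\paragraph{\em Discussion and Comparison to Prior Work.}
The closest earlier work, and the simplest earlier argument that we know, is by Diakonikolas, Kane, Karmalkar, Pensia and Pittas~\cite{DKKPP22}. They introduced the {\em difference-of-pairs filter}, which produces a graph on $T$ whose edge vectors $x-y$ have bounded moments. They then round this graph in several stages:
\begin{enumerate}
\item form an ``overlap graph'' of the pairs with many common neighbors, and transfer the moment bound to it;
\item show that the neighborhood of a random vertex is dense in the overlap graph;
\item prune that neighborhood to a clique that still contains many good points;
\item compare the mean of the clique with $\mu$.
\end{enumerate}
We take from that paper both the filtering of differences and the idea of looking at the neighborhood of a good point. Our contribution is that all four stages can be omitted. The plain weighted average of the neighborhood works, by the short Lemma~\ref{lem:cond}. In addition, their filter searches for SoS certificates, whereas for Gaussians it is enough to test whether one explicit quadratic form is positive semidefinite.

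The simplicity has a price, although not one that affects Theorem~\ref{thm:dks}. We use moments of degree up to $6d$ where \cite{DKS18} use degree $2d$, and this enters the constant in the exponent $O(d)$ of the running time. Also, the SoS algorithms apply to broader families of distributions than ours.

\subsection{Related Work}

\noindent{\bf Higher-Moment Algorithms.}
Concurrently with \cite{DKS18}, Kothari and Steinhardt~\cite{KS17} gave an SoS algorithm for list-decoding, which combines outlier removal with repeated re-clustering. Hopkins and Li~\cite{HL18} gave one for mixtures. Raghavendra and Yau~\cite{RY20} developed a general SoS approach to list-decoding. Recently, Chen, Narayanan Sridharan and Steurer~\cite[Section 11.4]{CNS26} gave a streamlined algorithm with the optimal error $O(\alpha^{-1/t})$ under certifiably bounded $t$-th moments. It rounds an SoS relaxation whose moment constraint is itself an SoS proof.

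For $d=\lceil\log(1/\alpha)\rceil$, our error is $O(\sqrt{\log(1/\alpha)})$, which is optimal~\cite{DKS18}. This rate was already known through SoS; see, e.g., \cite{DKKPP22}.

\medskip
\noindent{\bf Sources of Our Tools.}
Filtering originates in~\cite{DKKLMS16}. Its use with all low-degree polynomials of a known distribution appears in~\cite{DKS18b}, and soft downweighting appears in~\cite{CSV17,SCV18}. In the second-moment setting, Steinhardt, Charikar and Valiant~\cite{SCV18} also replace each point by an average of many others, and then take a low-rank approximation of the matrix of weights. Lemma~\ref{lem:cond} is a change-of-measure argument of the kind used in adaptive data analysis by Russo and Zou~\cite{RZ16} and, under moment assumptions, by Jiao, Han and Weissman~\cite{JHW17}. The greedy selection of the final list is standard.

\subsection{Overview of Techniques}

\paragraph{Filtering Pairs.}
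The main obstacle in \cite{DKS18} is that the size of a polynomial on the good points depends on the unknown $\mu$. Passing to differences removes this obstacle, because the difference of two good samples has the known law $N(0,2I)$. An ordinary filter therefore yields weights $w(x,y)$ that preserve most good pairs and under which $v\cdot(x-y)$ has small moments for every unit vector $v$.

\paragraph{Averaging Neighbors.}
Let $X$ be a random good point of large degree, and let $Y$ be a random neighbor of $X$. In each fixed direction, $X$ is near $\mu$ and $Y$ is near $X$, so $Y$ is near $\mu$. We want to conclude that the neighborhood average $\E[Y\mid X]$ is near $\mu$ in Euclidean norm. The difficulty is that the direction of $\E[Y\mid X]-\mu$ depends on $X$, and so it is correlated with $Y$.

However, given $X$, the point $Y$ is still spread over an $\Omega(\alpha)$-fraction of $T$, so $X$ reveals little about $Y$. Precisely, the $\chi^2$-divergence between their joint law and the product of their marginals is $O(1/\alpha)$. By Cauchy--Schwarz, we may then treat them as independent at the cost of a factor $O(\alpha^{-1/2})$ in a $k$-th moment. This cost becomes small once we take $k$-th roots.

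\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and records two standard facts. Section~\ref{sec:alg} contains the algorithm and its entire analysis.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Notation and Corruption Model}

The input $T\subset\R^n$ is a multiset of size $N$, and repeated points count as distinct elements. We call $T$ {\em $\alpha$-corrupted} if it arises by drawing $m\ge\alpha N$ independent samples from $N(\mu,I)$ and letting an adversary, who sees them, add $N-m$ arbitrary points. Running times count arithmetic operations and comparisons on real numbers.

Throughout, $k=3d$, and $\cP$ is the space of real polynomials on $\R^n$ of degree at most $k$. Its dimension $D=\binom{n+k}{k}$ satisfies $\max(n,k)<D\le(k+1)n^k$. We write $G,G'$ for independent copies of $N(\mu,I)$. Their difference $Z=G-G'$ has law $N(0,2I)$, whatever $\mu$ is.

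\subsection{Gaussian Moments and Concentration}

The $2k$-th moment of $N(0,1)$ is $1\cdot3\cdots(2k-1)$, which is at most $k^k$ by the AM--GM inequality. This gives the first fact.

\begin{fact}\label{fact:mom}
For every unit vector $v$, we have $\E[(v\cdot(G-\mu))^{2k}]\le k^k$ and $\E[(v\cdot Z)^{2k}]\le(2k)^k$.
\end{fact}

\begin{fact}[Matrix Chernoff bound; see {\cite[Theorem 1.1]{Tro12}}]\label{fact:chernoff}
Let $A_1,\dots,A_m$ be independent random positive semidefinite $D\times D$ matrices with $A_i\preceq RI$ almost surely and $\sum_i\E[A_i]\preceq\lambda I$. For every $u\ge\lambda$,
\[
\Pr\Big[\lambda_{\max}\Big(\sum_iA_i\Big)\ge u\Big]\le D\,(e\lambda/u)^{u/R}.
\]
\end{fact}

\section{List-Decodable Mean Estimation Algorithm}\label{sec:alg}

The precise form of our result is as follows.

\begin{theorem}[List-Decodable Mean Estimation]\label{thm:main}
Let $0<\alpha\le1$, $d\in\Z_+$ and $0<\tau\le1/2$. Let $T$ be an $\alpha$-corrupted set of $N\ge4D\ln(2D/\tau)/\alpha$ points. The deterministic algorithm {\tt List-Decode} runs in time $\poly(N)$ and returns at most $8/\alpha$ vectors. With probability at least $1-\tau$, one of them is within distance $180\sqrt d\,\alpha^{-1/(2d)}$ of $\mu$.
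\end{theorem}

This implies Theorems~\ref{thm:dks} and~\ref{thm:intro}. Indeed, $D\le4dn^{3d}$ gives $\ln(2D/\tau)=O(dn^d\log(1/\tau))$, so $O(d^2n^{4d}\log(1/\tau)/\alpha)$ points suffice. At the sample size of either theorem, $\poly(N)$ is $(nd\log(1/\tau)/\alpha)^{O(d)}$.

\paragraph{Structure of this Section.}
Section~\ref{ssec:rep} isolates the one property of the good samples that we use. Section~\ref{ssec:main} states the guarantee on neighborhood averages and deduces Theorem~\ref{thm:main} from it. The filter and the lemma on conditional means come next, and Section~\ref{ssec:final} combines them.

\subsection{Representative Sets}\label{ssec:rep}

\begin{definition}[Representative Set]
A nonempty multiset $S\subset\R^n$ is {\em representative} (for $G$) if
\begin{equation}\label{eq:rep}
\sum_{x\in S}p(x)^2\le8|S|\,\E[p(G)^2]\qquad\text{for all }p\in\cP.
\end{equation}
\end{definition}

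\begin{lemma}\label{lem:rep}
With probability at least $1-\tau$, a set of $m\ge4D\ln(2D/\tau)$ independent samples from $N(\mu,I)$ has a representative subset of size at least $m/2$.
\end{lemma}

\begin{proof}
Let $\psi(x)\in\R^D$ list the values at $x$ of a basis of $\cP$ that is orthonormal under $N(\mu,I)$. Then $\E[\psi(G)\psi(G)^\top]=I$ and $\E\|\psi(G)\|_2^2=D$. Let $S$ consist of the samples $x_i$ with $\|\psi(x_i)\|_2^2\le4D$. By Markov's inequality, each sample lies in $S$ with probability at least $3/4$. By Hoeffding's inequality, $|S|\ge m/2$ except with probability $e^{-m/8}\le\tau/2$.

Put $A_i=\psi(x_i)\psi(x_i)^\top$ if $x_i\in S$, and $A_i=0$ otherwise. Apply Fact~\ref{fact:chernoff} with $R=4D$, $\lambda=m$ and $u=4m$. It gives $\sum_iA_i\preceq4mI$ except with probability $D(e/4)^{m/D}\le De^{-m/(4D)}\le\tau/2$. When both events hold, every $p=c\cdot\psi$ satisfies $\sum_{x\in S}p(x)^2\le4m\|c\|_2^2\le8|S|\,\E[p(G)^2]$.
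\end{proof}

\subsection{Main Algorithm and Proof of Theorem~\ref{thm:main}}\label{ssec:main}

The algorithm calls the routine {\tt PairFilter} of Section~\ref{ssec:filter}, which returns weights $w:T\times T\to[0,1]$.

\boxit{{\bf Algorithm} {\tt List-Decode}\\
Input: a multiset $T\subset\R^n$ of size $N$, $d\in\Z_+$, and $0<\alpha\le1$.
\begin{enumerate}
\item Let $w={\tt PairFilter}(T,d)$.
\item For each $x\in T$, let $W(x)=\sum_{y\in T}w(x,y)$ and $\mu_x=\sum_{y\in T}w(x,y)\,y\,/\,W(x)$.\\ (If $W(x)=0$, let $\mu_x=x$.)
\item Let $r=25\sqrt d\,(2/\alpha)^{1/(2d)}$. Call $\mu_x$ {\em popular} if $\|\mu_y-\mu_x\|_2\le2r$ for at least $\alpha N/8$ points $y\in T$. Greedily choose, and return, a maximal set of popular vectors whose pairwise distances exceed $4r$.
\end{enumerate}}

\begin{proposition}[Neighborhood Averages]\label{prop:main}
Steps 1 and 2 take time $\poly(N,D)$. If $S\subseteq T$ is representative, then at least $|S|/4$ points $x\in S$ satisfy
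\[
\|\mu_x-\mu\|_2\le25\sqrt d\,(N/|S|)^{1/(2d)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Proposition~\ref{prop:main}]
Since $D\le N$, the running time is $\poly(N)$. The closed balls of radius $2r$ around the returned vectors are disjoint, and each contains $\mu_y$ for at least $\alpha N/8$ points $y\in T$. So the list has at most $8/\alpha$ elements.

By Lemma~\ref{lem:rep}, with probability at least $1-\tau$ the set $T$ contains a representative $S$ with $|S|\ge\alpha N/2$. By Proposition~\ref{prop:main}, at least $\alpha N/8$ points $x$ then have $\|\mu_x-\mu\|_2\le r$. Each such $\mu_x$ is popular, so by maximality it is within $4r$ of a returned vector. That vector is within $5r\le180\sqrt d\,\alpha^{-1/(2d)}$ of $\mu$.
\end{proof}

\subsection{Filter Routine for Pairs}\label{ssec:filter}

\begin{lemma}\label{lem:filter}
In time $\poly(N,D)$, {\tt PairFilter} returns weights $w:T\times T\to[0,1]$ such that
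\begin{equation}\label{eq:moment}
\sum_{x,y\in T}w(x,y)\,p(x-y)^2\le256N^2\,\E[p(Z)^2]\qquad\text{for all }p\in\cP,
\end{equation}
and such that every representative $S\subseteq T$ satisfies
\begin{equation}\label{eq:loss}
\sum_{x,y\in S}(1-w(x,y))\le|S|^2/4.
\end{equation}
\end{lemma}

\begin{proof}
The routine lowers weights until \eqref{eq:moment} holds.

\boxit{{\bf Algorithm} {\tt PairFilter}\\
Input: a multiset $T\subset\R^n$ and $d\in\Z_+$.
\begin{enumerate}
\item Set $w(x,y)=1$ for all $(x,y)\in T\times T$.
\item While some $p\in\cP$ violates \eqref{eq:moment}, let $L=\max\{p(x-y)^2: w(x,y)>0\}$ and multiply each $w(x,y)$ by $1-p(x-y)^2/L$.
\item Return $w$.
\end{enumerate}}

Each iteration keeps the weights in $[0,1]$ and sets at least one more of them to zero, so there are at most $N^2$ iterations. The right side of \eqref{eq:moment} minus the left side is a quadratic form in the $D$ coefficients of $p$. We can write this form down, because the moments of $N(0,2I)$ are explicit. Diagonalizing it by completing squares either finds a violating $p$ or shows that there is none. This proves the time bound and \eqref{eq:moment}.

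Now let $S$ be representative and $p\in\cP$. Applying \eqref{eq:rep} first in the variable $x$ and then in the variable $y$ gives
\[
\sum_{x,y\in S}p(x-y)^2\le8|S|\,\E\Big[\sum_{y\in S}p(G-y)^2\Big]\le64|S|^2\,\E[p(G-G')^2]=64|S|^2\,\E[p(Z)^2].
\]
So an iteration that uses $p$ removes weight at most $64|S|^2\E[p(Z)^2]/L$ from $S\times S$. Since $p$ violates \eqref{eq:moment}, the same iteration removes weight more than $256N^2\E[p(Z)^2]/L$ from $T\times T$. Thus $S\times S$ bears at most a fraction $|S|^2/(4N^2)$ of each loss. The losses total at most $N^2$, and \eqref{eq:loss} follows.
\end{proof}

\subsection{A Lemma on Conditional Means}

The next lemma turns a moment bound in each fixed direction into a bound in Euclidean norm, with no dependence on the dimension.

\begin{lemma}\label{lem:cond}
Let $(X,Y)$ be a random element of $T\times T$ such that $\Pr[Y=y\mid X=x]\le B/N$ for all $y$ and all $x$ in the support of $X$. Suppose that $\E[(v\cdot(Y-\mu))^{2k}]\le M$ for every unit vector $v$. Then
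\[
\E\Big[\big\|\E[Y\mid X]-\mu\big\|_2^k\Big]\le\sqrt{BM}.
\]
\end{lemma}

\begin{proof}
Let $\pi(x,y)$ be the joint law, with marginals $a(x)$ and $b(y)$. Sums below range over the support of $\pi$. Let $v_x$ be a unit vector in the direction of $\E[Y\mid X=x]-\mu$ (arbitrary if this vector is zero), and put $f(x,y)=|v_x\cdot(y-\mu)|^k$. By Jensen's inequality, $\|\E[Y\mid X=x]-\mu\|_2^k\le\E[f(x,Y)\mid X=x]$. It therefore suffices to bound $\E[f(X,Y)]$. By Cauchy--Schwarz,
\[
\Big(\sum_{x,y}\pi(x,y)f(x,y)\Big)^2\le\Big(\sum_{x,y}a(x)b(y)f(x,y)^2\Big)\Big(\sum_{x,y}\frac{\pi(x,y)}{a(x)}\cdot\frac{\pi(x,y)}{b(y)}\Big).
\]
The first factor is at most $M$, by the hypothesis applied to each fixed $v_x$. In the second factor, $\pi(x,y)/a(x)\le B/N$, and $\sum_x\pi(x,y)/b(y)=1$ for each of the at most $N$ values of $y$. So the second factor is at most $B$.
\end{proof}

\subsection{Putting Everything Together: Proof of Proposition~\ref{prop:main}}\label{ssec:final}

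\begin{proof}[Proof of Proposition~\ref{prop:main}]
The time bound follows from Lemma~\ref{lem:filter}. Let $\rho=N/|S|\ge1$, and let $U=\{x\in S:W(x)\ge|S|/2\}$. Each $x\in S\setminus U$ contributes more than $|S|/2$ to the left side of \eqref{eq:loss}, so $|U|\ge|S|/2$.

Draw $X$ uniformly from $U$, and then draw $Y=y$ with probability $w(X,y)/W(X)$. Then $\E[Y\mid X]=\mu_X$, and
\[
\Pr[X=x]\le\frac2{|S|},\qquad\Pr[Y=y\mid X=x]\le\frac{2w(x,y)}{|S|}\le\frac{2\rho}N.
\]
Fix a unit vector $v$. Apply \eqref{eq:rep} to $p(x)=(v\cdot(x-\mu))^k$ and \eqref{eq:moment} to $p(z)=(v\cdot z)^k$. Together with Fact~\ref{fact:mom}, these give
\begin{align*}
\E[(v\cdot(X-\mu))^{2k}]&\le\frac2{|S|}\sum_{x\in S}(v\cdot(x-\mu))^{2k}\le16k^k,\\
\E[(v\cdot(X-Y))^{2k}]&\le\frac4{|S|^2}\sum_{x,y\in T}w(x,y)\,(v\cdot(x-y))^{2k}\le1024\rho^2(2k)^k.
\end{align*}
Since $(s-t)^{2k}\le4^k(s^{2k}+t^{2k})/2$ for all real $s,t$, we get $\E[(v\cdot(Y-\mu))^{2k}]\le1024\rho^2(8k)^k$.

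Lemma~\ref{lem:cond}, with $B=2\rho$ and $M=1024\rho^2(8k)^k$, now yields
\[
\E\big[\|\mu_X-\mu\|_2^k\big]\le46\,\rho^{3/2}(8k)^{k/2}.
\]
Recall that $k=3d\ge3$. By Markov's inequality, at least half of the points $x\in U$ satisfy
\[
\|\mu_x-\mu\|_2\le92^{1/k}\sqrt{8k}\,\rho^{3/(2k)}\le5\sqrt{24d}\,\rho^{1/(2d)}\le25\sqrt d\,\rho^{1/(2d)}.
\]
There are at least $|S|/4$ such points, as required.
\end{proof}

\end{document}
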